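# A short proof that split decompositions are MSO-definable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Courcelle proved that the canonical split decomposition of a strongly connected graph can be constructed by a monadic second-order (MSO) transduction from the graph and a linear order on its vertices. Campbell and Köhler recently showed that neither an order nor counting is needed. We give a short proof of both statements, and of the corresponding general theorems on decomposition trees. It uses a three-colouring of a tree that can be read off from its leaves, and a closed formula for the split decomposition.

## 1. Introduction

### Statements

Structures are finite and have a nonempty domain $V$. We write $\overline X=V\setminus X$. Two sets $X,Y\subseteq V$ *cross* if all four sets
$$X\cap Y,\qquad X\cap\overline Y,\qquad \overline X\cap Y,\qquad \overline X\cap\overline Y$$
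are nonempty. We then also say that the bipartitions $\{X,\overline X\}$ and $\{Y,\overline Y\}$ cross. A family of sets is *cross-free* if no two members cross. It is *laminar* if any two members are disjoint or nested. Laminar families are cross-free.

An *MSO transduction* defines an output structure on a subset of $V\times\{0,\dots,k\}$, for a fixed $k$. The domain and relations of the output are given by fixed MSO formulas evaluated in the input. These formulas may use set parameters, and one further formula says which parameter values are admissible.

Call a construction *transducible* if both of the following hold, with outputs taken up to isomorphism.

- **(O)** An MSO transduction without parameters performs it on the input equipped with an arbitrary linear order.
- **(U)** An MSO transduction with parameters performs it on the input alone. Every input has admissible parameter values, and all admissible values give the correct output.

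Counting predicates are not allowed in either case.

**Theorem 1.** *The construction that maps a strongly connected directed graph to the graph representing its canonical split decomposition is transducible.*

This includes connected undirected graphs, viewed as symmetric directed graphs. Only quantification over vertices and sets of vertices is used. The decomposition is defined in Section 3.

The logical part of the proof is the following general statement.

**Theorem 2.** *Suppose that a fixed MSO formula defines a cross-free family $\mathcal N$ of nonempty sets in each structure of a class. Consider an output structure with domain $\mathcal N$ or $V\sqcup\mathcal N$. Suppose that its relations are defined in the input by fixed MSO formulas, with set variables for the arguments in $\mathcal N$. Then this construction is transducible.*

Theorem 1(O) is Theorem 4.4 of Courcelle [5]. His general results on rooted and unrooted decomposition trees [5, Propositions 2.1 and 3.1] follow from Theorem 2, as shown in Section 4. We do not revisit his application to cycle matroids.

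### Previous proofs

Courcelle [5] uses the order to represent inner tree nodes by leaves, following [4]. He then builds an unrooted tree and attaches a graph to each node. An induction with a case analysis of the edges identifies the result with the split decomposition [5, Proposition 4.5]. That induction invokes Theorems 8, 10 and 11 of Cunningham [7].

Bojańczyk [1] constructed the tree of a laminar family without an order, using counting modulo 3; see also [6]. Campbell, Guillon, Kanté, Kim and Köhler [2] used counting modulo 2. They obtained split decompositions by way of the trees of weakly partitive and weakly bipartitive families.

The strongest known result is due to Campbell and Köhler [3], who removed counting. They divide the inner nodes into sixteen "thin" classes, using depth modulo 4 and two conditions on siblings. For each class they construct pairwise disjoint "representative trees". They then show that these trees can be recovered from the union of their leaf sets. Combined with the constructions of [2], this gives (U).

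### What is new

The contribution is the proof, which simplifies both halves of the argument.

1. **Representing nodes by leaves.** We colour the tree so that the children of each inner node show exactly the two colours other than its own. A single formula recovers each colour class from its leaves. This replaces the thin classes, the construction of disjoint trees and the unique-recovery argument of [3].
2. **Identifying the decomposition.** We describe its vertices and edges directly in terms of the good splits (Proposition 6). This needs no unrooted tree, no partitivity theorem, no classification of components and no case analysis of edges.

Several ideas are borrowed. Subtrees that alternate between one child and all children come from [3]. Here they serve only as existential witnesses, one node at a time, so they need not be disjoint or unique. Representing a node by taking one step of one kind and then steps of another kind is the device of [4, 5, 9]. Residues modulo 3 are used in [1], where they are decoded by counting. Viewing components as quotients is standard (compare [8]), and the first step of Lemma 5 reproves a property from [7, Theorem 8].

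The only outside result we use is Cunningham's description of the canonical decomposition by iterated good splitting. As in [5], it specifies the object to be constructed.

## 2. Proof of Theorem 2

A *hierarchy* on $V$ is a laminar family $\mathcal H$ of nonempty sets that contains $V$ and all singletons. Its members, called *nodes*, form a rooted tree under inclusion. The leaves are the singletons, and the other nodes are *inner*. The children of an inner node partition it, so there are at least two of them.

In the next two lemmas, formulas may use the predicate "$X\in\mathcal H$". A set variable can hold a node. We can therefore quantify over nodes and express "leaf", "child" and "smallest node such that". We cannot directly quantify over sets of nodes, and this is the difficulty.

Call $K\subseteq\mathcal H$ a *kernel* if an inner node belongs to $K$ exactly when none of its children does. There is no condition on leaves. This is the usual rule for the losing positions of a game, and the witness $W$ below records a strategy.

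**Lemma 3.** *There is an MSO formula $\kappa(X,A)$ with the following property. If $K$ is a kernel of a hierarchy and $A=\{v:\{v\}\in K\}$, then a node $X$ satisfies $\kappa(X,A)$ if and only if $X\in K$.*

*Proof.* Given $W\subseteq V$, call a node *full* if it is a leaf contained in $A$, or an inner node all of whose children meet $W$. Let $\kappa(X,A)$ say that there is a set $W$ such that:

1. $X$ meets $W$ and is full;
2. whenever $Z$ is a child of a node $Y\subseteq X$ and $Z$ meets $W$, exactly one of $Y,Z$ is full.

Suppose that $W$ exists. We show, by induction from the leaves, that a node $Y\subseteq X$ meeting $W$ is full if and only if $Y\in K$. For leaves this is the definition. Let $Y$ be inner.

- If $Y$ is full, all its children meet $W$. By (2) none is full, so none is in $K$. Hence $Y\in K$.
- If $Y$ is not full, take a child that meets $W$. By (2) it is full, so it is in $K$. Hence $Y\notin K$.

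By (1), it follows that $X\in K$.

Conversely, let $X\in K$. Grow a subtree downwards from $X$. At an inner node in $K$, keep all children. At an inner node outside $K$, keep exactly one child, chosen in $K$. Membership in $K$ alternates along every edge of this subtree.

Let $W$ be the union of the leaves reached. The nodes $Y\subseteq X$ that meet $W$ are exactly the nodes of the subtree. Since inner nodes have at least two children, such a node is full if and only if it is in $K$. Thus (1) and (2) hold. ∎

A *naming* of a hierarchy is a bijection from a subset of $V$ onto the set of inner nodes.

**Lemma 4.** *There is an MSO formula $\nu(v,X)$ that defines a naming of every hierarchy, for suitable values of its set parameters. If $V$ is linearly ordered, there is such a formula without parameters.*

*Proof.* Suppose that each non-root node has a sign, and that every inner node has a positive child and a negative child. For $v\in V$, put
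$$f(v)=\text{the parent of the smallest negative node containing }v,$$
whenever some negative node contains $v$.

Every inner node $X$ is a value of $f$. Indeed, step from $X$ to a negative child, and then follow positive children down to a leaf $\{v\}$. Then $f(v)=X$. So $f$ becomes a naming when restricted to a set $B$ containing one element of each fibre. If the signs are definable, so is $f$.

*With an order,* call a node positive if it contains the least element of its parent, and negative otherwise. Let $B$ consist of the least elements of the fibres.

*Without an order,* colour the nodes with $\mathbb Z/3\mathbb Z$ from the root down. The root gets colour $0$. If an inner node has colour $i$, give one child colour $i+1$ and call it positive. Give the other children colour $i-1$ and call them negative.

The children of an inner node show exactly the two colours other than its own. So an inner node has colour $j$ if and only if none of its children does. In other words, **each colour class is a kernel**.

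By Lemma 3, a node $X$ has colour $j$ if and only if $\kappa(X,A_j)$ holds, where $A_j$ is the union of the leaves of colour $j$. The sign of a node is determined by its colour and that of its parent. Hence the naming is definable from the parameters $A_0,A_1,A_2,B$. ∎

*Proof of Theorem 2.* Choose $r\in V$. In case (O) take the least element, and in case (U) take a singleton parameter.

Let $\mathcal H$ consist of $V$, the singletons, and all nonempty sets $X$ such that $r\notin X$ and one of $X,\overline X$ belongs to $\mathcal N$. Two sets that avoid $r$ and do not cross are disjoint or nested. Hence $\mathcal H$ is an MSO-definable hierarchy. Every member of $\mathcal N$ is a node or the complement of a node.

Take $\nu$ from Lemma 4. In case (U), declare its parameter values admissible if $\nu$ defines a naming of $\mathcal H$. This is an MSO condition, since it quantifies only over elements and single nodes. By Lemma 4 it can be satisfied. The rest of the construction works for any naming $f$, so we need not check that the parameters come from a colouring.

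Let the pairs $(v,1),(v,2),(v,3),(v,4)$ denote, respectively, the sets
$$\{v\},\qquad f(v),\qquad \overline{\{v\}},\qquad \overline{f(v)},$$
whenever these are defined. Each of the four maps is definable and injective, and their images together cover $\mathcal N$.

Keep $(v,i)$ if it denotes a member of $\mathcal N$ that is not denoted by any pair $(w,j)$ with $j<i$. The retained pairs are then in definable bijection with $\mathcal N$. If the output also contains $V$, represent $v$ by $(v,0)$. Finally, define each output relation by applying its given formula to the sets and elements denoted. ∎

## 3. Proof of Theorem 1

### The split decomposition

Let $G$ be a simple loopless directed graph on $V$. Call a nonempty proper subset $X$ of $V$ a *side* if the arcs from $X$ to $\overline X$ form a Cartesian product, and so do the arcs from $\overline X$ to $X$. Equivalently:

> $(*)$ If $a\to b$ and $c\to d$ are arcs that both leave $X$ or both enter $X$, then $a\to d$ is an arc.

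Singletons satisfy $(*)$. A *split* is a bipartition $\{X,\overline X\}$ into sides that each have at least two elements. A split is *good* if it crosses no other split.

For a partition $P$ of $V$, the *quotient* $G/P$ has the blocks of $P$ as its vertices. It has an arc $X\to Y$, for $X\ne Y$, when $G$ has an arc from $X$ to $Y$.

To *split* a graph along $\{X,\overline X\}$, replace it by two disjoint graphs, called *components*. In one, $\overline X$ is contracted to a new vertex. In the other, $X$ is contracted to a new vertex. The two new vertices, called *markers*, are joined by a special undirected *$\varepsilon$-edge*, which belongs to neither component. When a component is split again, existing $\varepsilon$-edges keep their endpoints.

Start with $G$, and split components along their good splits until no component has one. The process ends, because each step replaces a component by two smaller ones. Cunningham proved that a strongly connected graph has a unique canonical decomposition, and that it is obtained by this process ([7, Theorems 2 and 3], in the form quoted in [5, Theorems 4.1 and 4.2]). The graph required in Theorem 1 is the union of the final components together with the $\varepsilon$-edges.

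If $|V|\le2$, this graph is $G$ itself, and a transduction can treat that case separately. From now on, assume $|V|\ge3$.

### A closed formula

Put
$$\mathcal M=\{X:\{X,\overline X\}\text{ is a good split of }G\},\qquad 
\mathcal S=\mathcal M\cup\{\{v\}:v\in V\}.$$
Every member of $\mathcal S$ is a side and crosses no side of a split. In particular, $\mathcal S$ is cross-free.

Call a split of $G$ *live* in a partition $P$ if neither of its sides is contained in a block of $P$.

**Lemma 5.** *Let $P\subseteq\mathcal S$ be a partition of $V$, and identify each set of blocks with its union. Then the good splits of $G/P$ are exactly the good splits of $G$ that are live in $P$.*

*Proof.* We first show that a union $X$ of blocks is a side of $G$ if and only if it is a side of $G/P$. The forward implication holds because the quotient map sends Cartesian products to Cartesian products.

For the converse, write $[v]$ for the block of $v$. Let $a\to b$ and $c\to d$ be arcs of $G$ that both leave $X$ or both enter $X$. By $(*)$ in $G/P$, there is an arc $a'\to d'$ with $a'\in[a]$ and $d'\in[d]$. The arcs $a\to b$ and $a'\to d'$ both leave the side $[a]$, so $a\to d'$ is an arc. The arcs $a\to d'$ and $c\to d$ both enter the side $[d]$, so $a\to d$ is an arc. This proves $(*)$ for $X$ in $G$.

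Next, the sides of a live split are unions of blocks. Indeed, a block that met both sides and contained neither would cross them. Also, a split into unions of blocks is live exactly when each side contains at least two blocks. Hence the splits of $G/P$ are exactly the live splits of $G$. This identification preserves crossing.

Finally, a split that is not live has a side inside one block, so it crosses no split into unions of blocks. A live split is therefore crossed by a split of $G$ if and only if it is crossed by a split of $G/P$. ∎

**Proposition 6.** *Whatever choices are made, the splitting process ends with the following graph, up to an isomorphism sending each original vertex $v$ to $\{v\}$.*

- *Its vertex set is $\mathcal S$.*
- *Its $\varepsilon$-edges join $X$ to $\overline X$, for $X\in\mathcal M$.*
- *It has an arc $X\to Y$ if and only if $G$ has an arc from $X$ to $Y$, and $Y$ is maximal among the members of $\mathcal S$ strictly contained in $\overline X$.*

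*Proof.* Label each vertex of each component by the subset of $V$ that has been contracted to it. We maintain two invariants.

1. Each component is $G/P$ for a partition $P\subseteq\mathcal S$ of $V$ with at least three blocks.
2. A good split of $G$ is live in exactly one component if it has not yet been used, and in none if it has.

Both hold initially, when $P$ is the partition into singletons.

By Lemma 5, a step splits some $G/P$ along a good split $\{X,\overline X\}$ of $G$ that is live in $P$. The new components are the quotients by
$$P_1=\{Z\in P:Z\subseteq X\}\cup\{\overline X\},\qquad 
P_2=\{Z\in P:Z\subseteq\overline X\}\cup\{X\}.$$
The new $\varepsilon$-edge joins the markers labelled $\overline X$ and $X$. Thus (1) is preserved.

Both partitions coarsen $P$, so a split that is not live in $P$ is live in neither. The split $\{X,\overline X\}$ is also live in neither. Any other good split that is live in $P$ does not cross $\{X,\overline X\}$. It therefore has a side $Y$ strictly inside $X$ or $\overline X$, say $Y\subsetneq X$. It is then not live in $P_2$. It is live in $P_1$, because the only new block, $\overline X$, contains neither $Y$ nor $\overline Y$. Thus (2) is preserved.

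When the process ends, Lemma 5 shows that no good split is live in any component. By (2), each good split has been used exactly once. So each member of $\mathcal S$ labels exactly one vertex, and the $\varepsilon$-edges are as stated.

For the arcs, let $X$ be a block of a final component $G/P$. The other blocks are strictly contained in $\overline X$, since $|P|\ge3$. Conversely, every $Z\in\mathcal S$ with $Z\subsetneq\overline X$ lies inside one of those blocks. This is clear if $Z$ is a singleton. Otherwise $\{Z,\overline Z\}$ is a good split that is not live, so $Z$ or $\overline Z$ lies inside a block. It cannot be $\overline Z$, which strictly contains the block $X$.

Hence the other vertices of the component of $X$ are exactly the maximal members of $\mathcal S$ strictly contained in $\overline X$. The rule for arcs now follows from the definition of $G/P$. ∎

For example, the undirected path $a-b-c-d$ has $\mathcal M=\{\{a,b\},\{c,d\}\}$. The formula gives the paths $\{a\}-\{b\}-\{c,d\}$ and $\{a,b\}-\{c\}-\{d\}$, with an $\varepsilon$-edge between $\{c,d\}$ and $\{a,b\}$.

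*Proof of Theorem 1.* Condition $(*)$, having at least two elements, and crossing are first-order conditions on set variables. Saying that a split is good takes one more set quantifier. So the cross-free family $\mathcal S$ is MSO-definable in $G$. The two relations in Proposition 6 are MSO conditions on $X$ and $Y$. Apply Theorem 2 with $\mathcal N=\mathcal S$. ∎

## 4. General decomposition trees

We finish by deriving Courcelle's two general propositions, in both forms (O) and (U).

Let $\mathcal F$ be a laminar family of nonempty sets with $V\in\mathcal F$. Its *rooted tree* is $\mathcal F$ ordered by inclusion. Each $v\in V$ is placed in the *box* of the smallest member containing it.

Let $\mathcal B$ be a family of pairwise non-crossing bipartitions of $V$ into nonempty parts. Its *unrooted tree* is a tree whose nodes carry disjoint boxes covering $V$, subject to two conditions:

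- the boxes at nodes of degree at most 2 are nonempty;
- the bipartitions of $V$ displayed by deleting one edge are exactly the members of $\mathcal B$.

The proof below includes the standard fact that this tree exists and is unique. We call $\mathcal B$ MSO-definable if the family of its parts is.

**Corollary 7.** *If $\mathcal F$, respectively $\mathcal B$, is MSO-definable, then the construction that adds its tree and box relation to the input structure is transducible.*

*Proof.* For $\mathcal F$, apply Theorem 2 with output domain $V\sqcup\mathcal F$. The child and box relations are definable from inclusion and membership.

For $\mathcal B$, choose $r\in V$, as the least element or as a parameter. Let $\mathcal F_r$ consist of $V$ and the parts of members of $\mathcal B$ that avoid $r$. This family is laminar and definable. Construct its rooted tree with boxes, and forget the orientation.

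The edge above a node $X$ displays $\{X,\overline X\}$, so the edges correspond bijectively to $\mathcal B$. An empty box at a node of degree 1 would give an empty part. An empty box at a node of degree 2 would give two edges displaying the same bipartition. A node of degree 0 has box $V$. So this is a tree of the required kind.

For uniqueness, root any such tree at the node whose box contains $r$. Send each node to the union of the boxes in its subtree. The image of this map is $\mathcal F_r$. The condition on boxes makes these unions nonempty and strictly decreasing along downward edges, and incomparable nodes have disjoint unions. The map is therefore a box-preserving isomorphism onto the tree of $\mathcal F_r$. In particular, the output does not depend on $r$. ∎

Taking $\mathcal F$ to be the strong modules of a graph gives the tree of its modular decomposition. Taking $\mathcal B$ to be the good 2-separations of a 2-connected graph, given by its incidence structure, gives the tree of its Tutte decomposition. In that case the construction is applied with the edge set as $V$.
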